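\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\rn{{\mathbb R^n}}
\def\sn{{\mathbb S^{n-1}}}
\def\cO{\mathcal O}
\def\cS{\mathcal S}
\def\cM{\mathcal M}
\def\ls{\lesssim}
\def\bb{\bar b}
\def\re{\operatorname{Re}}

\begin{document}
\title[Commutators of the ball multiplier]
{Boundedness and compactness of commutators of the ball multiplier and Bochner--Riesz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_\lambda$ be the Bochner--Riesz operator of order $\lambda\ge0$, so that $T_0$ is the ball multiplier. We determine the symbols $b$ for which $[b,T_\lambda]$ is bounded, and those for which it is compact, from $L^p$ to $L^q$. The results cover all $1<p<q<\infty$ in the plane, and in higher dimensions all such pairs with $p\le2\le q$. Between the two scaling lines of the restriction problem, the criterion is a large scale H\"older condition. On these lines a Dini condition over narrow sectors must be added. Beyond them, the additional condition is a local restriction inequality for weights on the sphere determined by $b$.
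\end{abstract}
\maketitle

\section{Introduction and preliminaries}\label{s1}

Let $n\ge2$ and $\lambda\ge0$. With $\widehat f(\xi):=\int e^{-ix\cdot\xi}f(x)\,dx$, the Bochner--Riesz operator $T=T_\lambda$ and its kernel $K$ are given by
\[
Tf:=K*f,\qquad \widehat K(\xi):=(1-|\xi|^2)_+^\lambda .
\]
For $\lambda=0$ this is the ball multiplier. Given $b\in L^1_{loc}(\rn)$, we set
\[
[b,T]f(x):=\int_\rn(b(x)-b(y))K(x-y)f(y)\,dy
\]
for bounded $f$ with compact support.

For Calder\'on--Zygmund operators, the symbols of bounded commutators are well understood. In 1976, Coifman, Rochberg and Weiss \cite{CRW} characterized ${\rm BMO}$ by the commutators of the Riesz transforms. In 1978, Uchiyama \cite{U} described the compact commutators on $L^p$. In the same year Janson \cite{J} showed that, for $p<q$, boundedness from $L^p$ to $L^q$ amounts to H\"older continuity of order $n(1/p-1/q)$. Hyt\"onen \cite{Hy} later settled all $1<p,q<\infty$ for non-degenerate kernels.

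The kernel of $T_\lambda$ oscillates and decays slowly, and $T_0$ is unbounded on $L^p$ for $p\ne2$ by Fefferman's theorem \cite{F}. In 1996, Hu and Lu \cite{HL} proved $L^p$ estimates for $[b,T_\lambda]$ below the critical index, with $b\in{\rm BMO}$. Estimates for Lipschitz symbols can be found in \cite{LY,ZS}, and compactness for ${\rm CMO}$ symbols in \cite{BCH}. Each of these results starts from a prescribed class of symbols. To our knowledge, the converse problem has remained open: \emph{exactly which $b$ make $[b,T_\lambda]$ bounded, or compact, from $L^p$ to $L^q$?} We solve it in the plane for all $p<q$, and in higher dimensions in the Stein--Tomas range.

Call $(p,q)$ \emph{admissible} if $p'\ge\frac{n+1}{n-1}q$ and, in addition, $p<\frac43$ when $n=2$ and $p\le\frac{2n+2}{n+3}$ when $n\ge3$. We need the following theorem of Carleson--Sj\"olin \cite{CS}, H\"ormander \cite{Ho} and Stein \cite{St}; see \cite[Theorem 2.2.1]{So}.

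\begin{thmA}
Let $a\in C_c^\infty(\rn\times\sn)$, and let $\Phi$ be real and smooth near its support. Suppose that there $\theta\mapsto\nabla_z\Phi(z,\theta)$ is an immersion whose image has nonzero Gaussian curvature. If $(p,q)$ is admissible and $L\ge1$, then
\[
\Big\|\int_\sn e^{iL\Phi(\cdot,\theta)}a(\cdot,\theta)g(\theta)\,d\theta\Big\|_{L^{p'}(\rn)}
\le CL^{-n/p'}\|g\|_{L^{q'}(\sn)}.
\]
The constant is uniform when $a$ and $\Phi$ range over bounded subsets of $C^\infty$, the supports lie in a fixed compact set, and the hypotheses hold uniformly.
\end{thmA}

The transpose of $[b,T]$ is $-[b,T]$, so $(p,q)$ may be exchanged for $(q',p')$. Hence it is enough to treat $q\le p'$. We assume throughout that
\begin{equation}\label{range}
1<p<q\le p',\qquad\text{and, if $n\ge3$, that }\ q\ge2\ \text{ or }\ p<\tfrac{2n+2}{n+3}.
\end{equation}
As in the theory of resolvent estimates (see \cite{KL}), there are three cases:
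\[
{\rm(I)}\ \ p'<\tfrac{n+1}{n-1}q,\qquad
{\rm(II)}\ \ p'=\tfrac{n+1}{n-1}q,\qquad
{\rm(III)}\ \ p'>\tfrac{n+1}{n-1}q .
\]
In cases (II) and (III) the pair $(p,q)$ is admissible. In case (III) so is $(p_1,q)$ for some $p_1>p$. Put $\kappa:=\frac{n+1}2$, $\nu:=2n+2$ and
\[
\gamma:=\lambda+\min\Big\{\kappa\Big(\frac1p-\frac1q\Big),\ \kappa-\frac nq\Big\}.
\]
The minimum is the first entry in case (I) and the second in case (III). The two entries agree in case (II). Thus $\gamma\le0$ can occur only in case (III), and $\gamma>0$ implies $K\in L^q$.

\begin{definition}
Let $\bb(y)$ be the mean of $b$ over $B(y,1)$. For $y\in\rn$, $R\ge1$ and $\theta\in\sn$, set
\begin{gather*}
\cO(b;y):=\|b-\bb(y)\|_{L^{p'}(B(y,2))},\qquad
\omega(R):=\sup_{|x-y|\le R}|\bb(x)-\bb(y)|,\\
W_{y,R}(\theta):=\int_R^\infty\Big(\frac{|\bb(y+r\theta)-\bb(y)|}{r^\gamma}\Big)^q\frac{dr}r .
\end{gather*}
In case (I), let $\Theta(R):=0$. In case (II), let
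\[
\Theta(R):=\sup_{y,\tau}\Big(\frac1{|\tau|}\int_\tau W_{y,R}\,d\theta\Big)^{1/q},
\]
where $\tau$ runs over the caps of radius $R^{-1/2}$ in $\sn$. In case (III), let
\[
\Theta(R):=\sup_{y,f}\Big(\int_\sn|\widehat f|^q\,W_{y,R}\,d\theta\Big)^{1/q},
\]
where $f$ is supported in $B(0,R^{1/\nu})$ and $\|f\|_p\le1$. Finally, put
\[
\|b\|_*:=\sup_y\cO(b;y)+\sup_{R\ge1}\big(R^{-\gamma}\omega(R)+\Theta(R)\big).
\]
\end{definition}

Our first main result is the following.

\begin{theorem}\label{t-bdd}
Assume \eqref{range}, and let $b\in L^1_{loc}(\rn)$ be complex-valued.
\begin{enumerate}
\item If $\gamma>0$, then $[b,T_\lambda]$ is bounded from $L^p$ to $L^q$ if and only if $\|b\|_*<\infty$, and its norm is comparable to $\|b\|_*$.
\item If $\gamma\le0$, then $[b,T_\lambda]$ is bounded from $L^p$ to $L^q$ only for constant $b$.
\end{enumerate}
\end{theorem}

For the ball multiplier in case (I), this is Janson's theorem at large scales, with $n$ replaced by $\frac{n+1}2$. The second main result describes compactness.

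\begin{theorem}\label{t-cpt}
Assume \eqref{range} and $\gamma>0$. The following are equivalent:
\begin{enumerate}
\item $[b,T_\lambda]$ is compact from $L^p$ to $L^q$;
\item $\|b\|_*<\infty$, $\ \lim\limits_{|y|\to\infty}\cO(b;y)=0$ and
$\lim\limits_{R\to\infty}\big(R^{-\gamma}\omega(R)+\Theta(R)\big)=0$.
\end{enumerate}
\end{theorem}

\textbf{An example.} Let $0<\gamma<1$, $s\ge0$ and
\[
b(x):=(1+|x|)^\gamma\big(\log(e+|x|)\big)^{-s}.
\]
For large $R$ we have $\omega(R)\sim R^\gamma(\log R)^{-s}$ and
$W_{y,R}\ls\int_R^\infty(\log r)^{-sq}\frac{dr}r\sim W_{0,R}$.
In case (I) the commutator is therefore always bounded, and it is compact exactly when $s>0$. In cases (II) and (III) it is bounded exactly when $s>1/q$, and it is then compact. So the term $\Theta$ cannot be omitted.

Similarly, $[x_1,T_0]$ is bounded exactly when $\gamma\ge1$ in case (I), and when $\gamma>1$ in the other cases. This agrees with the known range for the Bochner--Riesz operator of order $-1$; see \cite{B,KL}.

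\begin{remark}
We do not treat $p\ge q$. For $n\ge3$ the restriction in \eqref{range} comes from Theorem A, and the remaining pairs are left open. In case (III) our criterion is a Fourier restriction inequality, and we do not reduce it to a condition on oscillations alone.
\end{remark}

The proofs have four ingredients.
\begin{enumerate}
\item For $p<q$, the norm of an integral operator is controlled by its blocks between a ball and the exterior of the doubled ball. The gain from $p<q$ is the one used by Christ and Kiselev \cite{CK}, and the cut is located with the concentration function, as in Lions \cite{L}.
\item For the lower bounds we split a test set at a median of $b$. This device goes back to Lerner, Ombrosi and Rivera-R\'ios \cite{LOR}. We use it in the form given by Guo, He, Wu and Yang \cite[Proposition 2.4]{GHWY}; see also \cite{Hy}. Here the test sets are Knapp boxes, and the sign changes of $K$ are removed by a shift of a quarter wavelength.
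\item In case (II), the weight $|\bb(x)-\bb(y)|^q$ is dominated by an average of measures on smooth hypersurfaces, to each of which Theorem A applies.
\item In case (III), the input is reduced to widely separated clusters, whose outputs are almost orthogonal.
\end{enumerate}

Section \ref{s2} contains the first ingredient and the estimates for $K$. Sections \ref{s3} and \ref{s4} prove the two directions of Theorem \ref{t-bdd}. Theorem \ref{t-cpt} is deduced in Section \ref{s5}.

We close with some conventions. Operator norms $\|\cdot\|$ are taken from $L^p$ to $L^q$. Implicit constants, and the large constant $L_0$, depend only on $n,\lambda,p,q$. We write $\chi_E$ for the characteristic function of $E$, and $u_E$ for the mean of $u$ over $E$. Since $K$ is real, the real and imaginary parts of $b$ can be treated separately. Hence \emph{$b$ is real from now on}. We put
\[
A:=[\bb,T],\qquad H(L):=\sup_{R\ge L}R^{-\gamma}\omega(R).
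\]
Note that $\omega$ is nondecreasing and subadditive.

\section{Characterization of operator norms by separated blocks}\label{s2}

We first prove two general facts about integral operators. We then estimate the blocks of $T$, and reduce the commutator to a single weighted quantity.

\subsection{A localization principle}
For an operator $U$ with locally bounded kernel and $L>0$, let
\[
\cS(U;L):=\sup_y\big(\|\chi_{B(y,2L)^c}U\chi_{B(y,L)}\|+\|\chi_{B(y,L)}U\chi_{B(y,2L)^c}\|\big).
\]
For $B=B(y,L)$ we clearly have
\begin{equation}\label{small}
\|U\chi_B\|+\|\chi_BU\|\le\cS(U;L)+2\|\chi_{2B}U\chi_{2B}\|.
\end{equation}
This controls the blocks with center $y$ and any smaller radius.

\begin{proposition}\label{p-loc}
We have $\|U\|\sim\sup_{L>0}\cS(U;L)$.
\end{proposition}

\begin{proof}
Only the upper bound needs proof. Replacing $U$ by $\chi_BU\chi_B$ with $B$ a large ball, we may assume $\|U\|<\infty$. Let $\|f\|_p=\|g\|_{q'}=1$ and $\rho:=1/p+1/q'>1$. Consider the probability measure
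\[
d\mu:=\rho^{-1}\big(|f|^p/p+|g|^{q'}/q'\big)\,dx .
\]
By the weighted arithmetic--geometric mean inequality,
$\|f\chi_E\|_p\|g\chi_E\|_{q'}\le\mu(E)^\rho$ for every $E$.

The function $Q(t):=\sup_y\mu(B(y,t))$ tends to $0$ as $t\to0$ and to $1$ as $t\to\infty$. Choose $t$ with $Q(2t)\le\frac12<Q(4t)$. Then $\mu(B(y,t))\ge c_n>0$ for some $y$. Divide $B(y,2t)\setminus B(y,t)$ into $m$ shells of width $t/m$. One of them, say $E_0$, has mass at most $1/m$. Let $E_1$ be the ball inside $E_0$, and $E_2$ the region outside it. Since $c_n\le\mu(E_1)\le\frac12$,
\[
\sum_{i=1,2}|\langle U(f\chi_{E_i}),g\chi_{E_i}\rangle|
\le\|U\|\big(\mu(E_1)^\rho+(1-\mu(E_1))^\rho\big)\le(1-c)\|U\|,
\]
with $c>0$ independent of $m$. The terms involving $f\chi_{E_0}$ or $g\chi_{E_0}$ contribute at most $C(m^{-1/p}+m^{-1/q'})\|U\|$. Fix $m$ so that this is at most $c\|U\|/2$.

Finally, $E_1$ is covered by $O(m^n)$ balls of radius $t/(2m)$ centered in $E_1$, and their doubles miss $E_2$. So the two remaining terms are $O(\sup_L\cS(U;L))$. Altogether
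$\|U\|\le(1-c/2)\|U\|+C\sup_L\cS(U;L)$.
\end{proof}

\begin{proposition}\label{p-cpt}
Suppose that $U$ is bounded. Then $U$ is compact if and only if $\cS(U;L)\to0$ as $L\to\infty$ and, for each $L$,
$\|\chi_{B(y,L)}U\chi_{B(y,L)}\|\to0$ as $|y|\to\infty$.
\end{proposition}

\begin{proof}
Write $B_N:=B(0,N)$. If $U$ is compact, then $\chi_{B_N}U\chi_{B_N}\to U$ in norm, and both conditions follow.

Conversely, given $\epsilon>0$, choose $L_1$ with $\cS(U;L)\le\epsilon$ for $L\ge L_1$. Let $U_N:=\chi_{B_N^c}U\chi_{B_N^c}$. By \eqref{small} with radius $L_1$, we have $\cS(U_N;L)\le2\epsilon$ for all $L>0$ once $N$ is large. Proposition \ref{p-loc} gives $\|U_N\|\ls\epsilon$. For $L\ge N$, the operators $U\chi_{B_N}$ and $\chi_{B_N}U$ are within $\cS(U;L)$ of operators with bounded, compactly supported kernels. Hence they are compact, and so is $U-U_N$.
\end{proof}

\subsection{Estimates for the kernel}
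We have $K(x)=c|x|^{-n/2-\lambda}J_{n/2+\lambda}(|x|)$ and $K(0)>0$. Hankel's integral representation \cite[\S6.12]{W} gives
\begin{equation}\label{kernel}
K(x)=|x|^{-\kappa-\lambda}\re\big(e^{i|x|}\alpha(1/|x|)\big),
\qquad\alpha\in C^\infty([0,\infty)),\quad\alpha(0)\ne0 .
\end{equation}
Let $f$ be real and supported in $B(0,L)$, where $L\ge1$. For $0\le h\le\frac12$ and $|z|\le\frac32$, put
\[
\Phi_h(z,\theta):=\frac{h|z|^2-2\theta\cdot z}{|\theta-hz|+1},\qquad
a_h(z,\theta):=|\theta-hz|^{-\kappa-\lambda}\alpha\Big(\frac h{L|\theta-hz|}\Big),
\]
and
\[
F(h,\theta):=\int e^{iL\Phi_h(y/L,\theta)}a_h(y/L,\theta)f(y)\,dy .
\]
If $h=L/r$, then $L\Phi_h(y/L,\theta)=|r\theta-y|-r$. Hence, for $r\ge2L$,
\begin{gather}
Tf(r\theta)=r^{-\kappa-\lambda}\re\big(e^{ir}F(L/r,\theta)\big),\label{polar}\\
|F(L/r,\theta)-\alpha(0)\widehat f(\theta)|\ls\frac{L^2}r\|f\|_1\ls\frac{L^{n+2}}r\|f\|_p .\label{far}
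\end{gather}
Write $\|f\|_{(p)}:=(\sum_I\|f\|_{L^1(I)}^p)^{1/p}\le\|f\|_p$, where $I$ runs over the dyadic unit cubes.

\begin{lemma}\label{l-surf}
There is $c_0>0$ with the following property. Let $(p,q)$ be any admissible pair. Let $h:\sn\to[0,\frac12]$ be either constant, or smooth with $\|h\|_{C^1}\le c_0$. Then
\[
\Big(\int_\sn|F(h(\theta),\theta)|^q\,d\theta\Big)^{1/q}\le C\|f\|_{(p)},
\]
uniformly in $L\ge1$ and in $h$ from a bounded subset of $C^\infty$. In particular, $\|\widehat f\|_{L^q(\sn)}\ls\|f\|_p$.
\end{lemma}

\begin{proof}
We have $\nabla_z\Phi_h=-(\theta-hz)/|\theta-hz|$. Under either assumption on $h=h(\theta)$, this is a local diffeomorphism of $\sn$ in the variable $\theta$, uniformly for $|z|\le\frac32$. Multiply $a_h$ by a cutoff in $z$ which equals one on the unit ball, and let $\mathcal E$ be the transpose of $f\mapsto F(h(\cdot),\cdot)$. Theorem A and a dilation give $\|\mathcal Eg\|_{p'}\ls\|g\|_{q'}$.

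Differentiating $\mathcal Eg$ replaces an amplitude $a$ by $ia\,\partial_z\Phi_h+L^{-1}\partial_za$. So each derivative of $\mathcal Eg$ obeys a bound of the same form. Sobolev's inequality on unit cubes yields
$(\sum_I\sup_I|\mathcal Eg|^{p'})^{1/p'}\ls\|g\|_{q'}$, which is dual to the assertion.
\end{proof}

\begin{lemma}\label{l-block}
There is $\delta>0$ such that, for $R\ge2L\ge2$, $B=B(y,L)$ and $V=\{R\le|x-y|\le2R\}$,
\[
\|\chi_VT\chi_B\|\ls R^{-\gamma},\qquad\|\chi_BT\chi_V\|\ls R^{-\gamma}(L/R)^\delta .
\]
In case (I), the factor $(L/R)^\delta$ may also be inserted in the first bound.
\end{lemma}

\begin{proof}
We may assume $y=0$ and $R\ge4$. For an admissible pair, the first bound follows by integrating \eqref{polar} in $r$ and using Lemma \ref{l-surf}. For the second, cover $V$ by $O(1)$ balls of radius $R/4$ centered in $V$, and argue in the same way around each center. Only an interval of radii of length $2L$ contributes, so we gain $(L/R)^{1/q}$. This settles cases (II) and (III).

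Next we bound both operators on $L^2$. We may replace $K$ by $K_R:=K\psi(\cdot/R)$, where $\psi\in C_c^\infty(\rn\setminus\{0\})$ equals one for $\frac12\le|x|\le3$. All moments of $\widehat\psi$ vanish, so Taylor's formula gives the standard bound
\[
|\widehat{K_R}(\xi)|\ls R^{-\lambda}\big(1+R\big||\xi|-1\big|\big)^{-2}.
\]
If $f$ is supported in $B$, integration along rays shows that
$\int_{|\xi|=t}|\widehat f|^2\le2\|\widehat f\|_2\|\nabla\widehat f\|_2\ls L\|f\|_2^2$ for every $t>0$. Hence both operators have $L^2$ norm $O(R^{-\lambda}(L/R)^{1/2})$.

In case (I), the point $(1/p,1/q)$ lies strictly between $(\frac12,\frac12)$ and a point given by an admissible pair on the line $p'=\frac{n+1}{n-1}q$, possibly the trivial pair $(1,\infty)$. At that pair both norms are $O(R^{-\lambda-\kappa(1/p-1/q)})$. Interpolation finishes the proof.
\end{proof}

\subsection{Reduction of the symbol}
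In this subsection $\gamma>0$. Lemma \ref{l-block}, \eqref{small} and Proposition \ref{p-loc} show that $T$ is bounded from $L^p$ to $L^q$.

\begin{lemma}\label{l-rough}
We have $\omega(1)+\|[b-\bb,T]\|\ls\sup_y\cO(b;y)$. If $\cO(b;y)$ is bounded and tends to zero at infinity, then $[b-\bb,T]$ is compact.
\end{lemma}

\begin{proof}
Put $u:=b-\bb$. For $|x-y|\le1$ we have $B(x,1)\subset B(y,2)$, and so
\begin{equation}\label{unit}
|\bb(x)-\bb(y)|+\|u\|_{L^{p'}(B(y,1))}\ls\cO(b;y).
\end{equation}
Choose an even Schwartz function $\phi$ with $\phi*K=K$. For $s\in\{q,p'\}$, H\"older's inequality gives
\[
\|u\,Tf\|_s^s\ls\int|Tf|^s\,(|\phi|*|u|^s)\ls\sup_y\cO(b;y)^s\,\|Tf\|_s^s .
\]
Taking $s=q$ bounds $uT$, and taking $s=p'$ bounds the transpose of $Tu$.

For compactness, the same estimate allows us to assume that $u$ has compact support. Since $K\in L^q\cap L^{p'}$, the kernels of $uT$ and $Tu$ then lie in $L^q_x(L^{p'}_y)$ and $L^{p'}_y(L^q_x)$, respectively. Both operators are thus norm limits of finite rank operators.
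\end{proof}

It remains to understand $A=[\bb,T]$. For $L\ge1$, define
\[
\cM(L):=\sup_y\big\|\chi_{B(y,2L)^c}(\bb-\bb(y))T\chi_{B(y,L)}\big\|.
\]

\begin{lemma}\label{l-main}
For $L\ge1$, we have $\cS(A;L)\ls\cM(L)+H(L)$ and $\cM(L)\ls\cS(A;L)+H(L)$. In case (I), $\cM(L)\ls H(L)$.
\end{lemma}

\begin{proof}
Let $B=B(y,L)$ and $v:=\bb-\bb(y)$, so that $A=vT-Tv$. Summing Lemma \ref{l-block} over $R=2L,4L,\dots$, we get
\begin{align*}
\|\chi_{(2B)^c}Tv\chi_B\|&\ls\sum_RR^{-\gamma}\omega(L)\ls H(L),\\
\|\chi_BA\chi_{(2B)^c}\|&\ls\sum_RR^{-\gamma}(L/R)^\delta\omega(2R)\ls H(L).
\end{align*}
In case (I), the second sum also bounds $\cM(L)$.
\end{proof}

All our quantities are translation invariant. In estimates for a fixed center we therefore take $y=0$, and write
\[
v:=\bb-\bb(0),\qquad w(r,\theta):=r^{-\gamma q}|v(r\theta)|^q .
\]
Then $w\le H(L)^q$ for $r\ge L$. In cases (II) and (III), formula \eqref{polar} shows that, for real $f$ supported in $B(0,L)$ and $J\subset[2L,\infty)$,
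\begin{equation}\label{weighted}
\int_{|x|\in J}|v\,Tf|^q\,dx
=\int_J\int_\sn w(r,\theta)\big|\re\big(e^{ir}F(L/r,\theta)\big)\big|^q\,d\theta\,\frac{dr}r .
\end{equation}

\section{Necessity of boundedness of commutators}\label{s3}

We begin with the median splitting of \cite{LOR,GHWY}. Let $u$ be real and integrable on a set $P$ of finite positive measure. Let $m$ be a median of $u$ on $P$, so that both sets
\[
P_\pm:=\{z\in P:\pm(u(z)-m)\le0\}
\]
have measure at least $|P|/2$. Suppose that $k$ is bounded and $\re(\zeta k)\ge k_0>0$ on $P$, for some $\zeta$ with $|\zeta|=1$. Then, for all real $t$,
\begin{equation}\label{median}
k_0|P|\,|t-m|\le2\max_\pm\Big|\int_{P_\pm}(t-u(z))k(z)\,dz\Big|.
\end{equation}
Indeed, if $\pm(t-m)\ge0$, then $\pm(t-u)\ge|t-m|$ on $P_\pm$.

The main work of this section is the next proposition.

\begin{proposition}\label{p-lower}
Let $\gamma>0$ and $\omega(1)<\infty$, and suppose that $A$ is bounded. Then, for $L\ge1$,
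\begin{equation}\label{holder}
L^{-\gamma}\omega(L)\ls\omega(1)L^{-\gamma}\log(2L)+\sum_{1\le2^j\le2L}2^{-j\gamma}\cS(A;2^{1-j}L).
\end{equation}
Moreover, let $L\ge L_0$. With $R=4L$ in case (II) and $R=L^\nu$ in case (III),
\begin{equation}\label{theta}
\Theta(R)\ls\cS(A;L)+H(L).
\end{equation}
\end{proposition}

Before proving it, we derive the necessity in Theorem \ref{t-bdd}. Suppose that $[b,T]$ is bounded, and first let $\gamma>0$.

If $B$ is a ball of small fixed radius, then $K(x-z)\gtrsim1$ for $x,z\in B$. Apply \eqref{median} with $P=B$, $u=b$, $t=b(x)$ and $k=K(x-\cdot)$. The norm of $\chi_B[b,T]\chi_B$ from $L^{q'}$ to $L^{p'}$ equals its norm from $L^p$ to $L^q$. Hence $\|b-m\|_{L^{p'}(B)}\ls\|\chi_B[b,T]\chi_B\|$. Chaining overlapping balls gives
\begin{equation}\label{local}
\cO(b;y)\ls\|\chi_{B(y,3)}[b,T]\chi_{B(y,3)}\|.
\end{equation}
By Lemma \ref{l-rough}, $\omega(1)+\|A\|\ls\|[b,T]\|$. Now \eqref{holder} bounds $H(1)$, and \eqref{theta} bounds $\Theta(R)$ for $R\ge R_0:=L_0^\nu$. For $R\le R_0$ we have $W_{y,R}\le W_{y,R_0}+CH(1)^q$. This gives $\Theta(R)\ls\Theta(R_0)+H(1)$, by a covering of caps in case (II) and by Lemma \ref{l-surf} in case (III). Therefore $\|b\|_*\ls\|[b,T]\|$.

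Now let $\gamma\le0$, that is, $(\kappa+\lambda)q\le n$. For a large constant $C$, put
\[
G_y:=\{x:|x-y|\ge C,\ |\cos(|x-y|+\arg\alpha(0))|\ge\tfrac12\}.
\]
Let $B=B(y,t)$ with $t\le\frac1{10}$, and let $m_B$ be a median of $b$ on $B$. For $x\in G_y$, by \eqref{kernel}, the function $K(x-\cdot)$ has constant sign on $B$ and size comparable to $|x-y|^{-\kappa-\lambda}$. So \eqref{median} yields
\[
\int_{G_y}|b(x)-m_B|^q(1+|x|)^{-n}\,dx<\infty .
\]
The proportion of $G_y$ in $\{R\le|x|\le2R\}$ tends to $\frac23$ as $R\to\infty$. Hence $(1+|x|)^{-n}$ is not integrable over $G_y\cap G_{y'}$ for any $y,y'$. It follows that all the medians $m_B$ coincide. By Lebesgue's density theorem, $b$ is constant. This proves Theorem \ref{t-bdd}(2).

\begin{proof}[Proof of Proposition \ref{p-lower}]
Put $\ell:=L$ in cases (I) and (II), and $\ell:=1$ in case (III). In every case,
\begin{equation}\label{scaling}
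\ell^{\kappa/p'}\big(L^n\ell^{-(n-1)/2}\big)^{1/q}L^{-\kappa-\lambda}=L^{-\gamma}.
\end{equation}

\textbf{Step I. Testing on a box.} Let $L\ge L_0$ and $e\in\sn$, and let $\epsilon$ be a small constant. Set
\begin{align*}
P&:=\{te+z':|t|\le\ell/2,\ z'\perp e,\ |z'|\le\epsilon\ell^{1/2}\}\subset B(0,L),\\
\Gamma&:=\{x:|x|\ge4L,\ |x/|x|-e|\le\epsilon\ell^{-1/2}\}.
\end{align*}
Let $x\in\Gamma$, $z\in P$ and $x^*:=x+\frac\pi2e$. The direction of $x-z$ is within $O(\epsilon\ell^{-1/2})$ of $e$. So the $z$-gradient of $|x-z|+z\cdot e$ is $O(\epsilon\ell^{-1/2})$ across $e$ and $O(\epsilon^2/\ell)$ along $e$. Thus
\[
|x-z|=|x|-z\cdot e+O(\epsilon^2),\qquad|x^*-z|=|x-z|+\tfrac\pi2+O(\epsilon^2).
\]
Using \eqref{kernel} and $\re\zeta-i\re(i\zeta)=\zeta$, we find
\begin{align*}
k(z)&:=\exp(iz\cdot e)\big(K(x-z)-iK(x^*-z)\big)\\
&\phantom{:}=\alpha(0)\exp(i|x|)\,|x-z|^{-\kappa-\lambda}\big(1+O(\epsilon^2+1/L)\big).
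\end{align*}
Fix $\epsilon$ and $L_0$ so that the error is at most $\frac12$. Apply \eqref{median} with $u=\bb$ and $t=\bb(x)$, and put $f_\pm(z):=\exp(iz\cdot e)\chi_{P_\pm}(z)$. The integrals in \eqref{median} equal
\[
Af_\pm(x)-iAf_\pm(x^*)+i\big(\bb(x^*)-\bb(x)\big)Tf_\pm(x^*).
\]
The last term is $O(\omega(1)|P||x|^{-\kappa-\lambda})$. Take the norm in $L^q(\Gamma)$, and use $|P|\sim\ell^\kappa$, $(\kappa+\lambda)q>n$ and \eqref{scaling}. We obtain
\begin{equation}\label{box}
\ell^{\kappa/p'}\big\||x|^{-\kappa-\lambda}(\bb-m)\big\|_{L^q(\Gamma)}\ls\cS(A;L)+\omega(1)L^{-\gamma},
\end{equation}
where $|m-\bb(0)|\le\omega(L)$. The same holds with any other vertex.

\textbf{Step II. Proof of \eqref{holder}.} Consider the cylinder
\[
Z=Z(y,e,L):=\{y+te+z':|t|\le L,\ z'\perp e,\ |z'|\le L\ell^{-1/2}\}.
\]
It lies in the translate of $\Gamma$ with vertex $y-CLe$, where $C=C(\epsilon)$, and $|Z|\sim L^n\ell^{-(n-1)/2}$. By \eqref{box} and \eqref{scaling},
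\[
\frac1{|Z|}\int_Z|\bb-\bb_Z|\ls L^\gamma\cS(A;L)+\omega(1).
\]
For $1\le L\le L_0$ this inequality is trivial.

We now telescope, as in Meyers \cite{M}. Let $x=y+te$ with $|t|\le L$. Both $Z(x,e,L)$ and $Z(y,e,L)$ lie in $Z(y,e,2L)$. Halve their parameters repeatedly, until these lie in $[1,2)$. Consecutive cylinders are nested and have comparable volumes. The last two means differ from $\bb(x)$ and $\bb(y)$ by $O(\omega(1))$. Adding the differences of consecutive means gives \eqref{holder}.

\textbf{Step III. Proof of \eqref{theta}.} In case (II) we have $\ell^{\kappa q/p'}=L^{(n-1)/2}$ and $(\kappa+\lambda)q=n+\gamma q$. Replacing $m$ by $\bb(0)$ in \eqref{box} costs $O(H(L))$. The $q$-th power of the left side is then comparable to the mean of $W_{0,4L}$ over a cap of radius $\epsilon L^{-1/2}$. A bounded number of such caps cover any cap of radius $(4L)^{-1/2}$, which proves \eqref{theta}.

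In case (III), let $f$ be real and supported in $B(0,L)$, with $\|f\|_p=1$. Put $\zeta(\theta):=\alpha(0)\widehat f(\theta)$. By \eqref{weighted} and \eqref{far},
\[
\int_{L^\nu}^\infty\int_\sn w\,|\re(e^{ir}\zeta)|^q\,d\theta\,\frac{dr}r\ls\cM(L)^q+H(L)^q .
\]
On the other hand,
\begin{gather*}
|\zeta|^q\ls|\re(e^{ir}\zeta)|^q+|\re(e^{i(r+\pi/2)}\zeta)|^q,\\
w(r,\theta)\ls w(r+\tfrac\pi2,\theta)+\omega(1)^qr^{-\gamma q}.
\end{gather*}
Since $\|\zeta\|_{L^q(\sn)}\ls1$ and $\omega(1)L^{-\gamma}\le H(L)$, it follows that
$\int|\widehat f|^qW_{0,L^\nu}\,d\theta\ls\cM(L)^q+H(L)^q$. Lemma \ref{l-main} completes the proof.
\end{proof}

\section{Sufficiency of boundedness of commutators}\label{s4}

In this section $\gamma>0$ and $\|b\|_*<\infty$. We prove the following estimate.

\begin{proposition}\label{p-upper}
For $L\ge L_0$,
\[
\cS(A;L)\ls\eta(L):=\sup_{R\ge\sqrt L}\big(R^{-\gamma}\omega(R)+\Theta(R)\big).
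\]
\end{proposition}

Given this, \eqref{small} shows that $\cS(A;L)\ls\|b\|_*$ for all $L>0$. Proposition \ref{p-loc} and Lemma \ref{l-rough} then give $\|[b,T]\|\ls\|b\|_*$, and Theorem \ref{t-bdd} follows.

Case (I) of Proposition \ref{p-upper} is contained in Lemma \ref{l-main}. In the other cases, write $\eta:=\eta(L)$, and fix a real $f$ supported in $B(0,L)$ with $\|f\|_p=1$. By the same lemma, it suffices to show that
\begin{equation}\label{goal}
\int_{|x|\ge2L}|v\,Tf|^q\,dx\ls\eta^q .
\end{equation}

\subsection{Upper estimates in the far region}
By \eqref{weighted} and \eqref{far},
\[
\int_{|x|\ge L^\nu}|v\,Tf|^q\,dx\ls\int_\sn|\widehat f|^qW_{0,L^\nu}\,d\theta+\eta^q .
\]
In case (III), the integral on the right is at most $\eta^q$ by definition.

In case (II), cover $\sn$ by boundedly overlapping caps $\tau$ of radius $L^{-\nu/2}=L^{-n-1}$. Since $|\nabla\widehat f|\le L\|f\|_1\ls L^{n+1}$, we have $\sup_\tau|\widehat f|^q\ls1+|\tau|^{-1}\int_\tau|\widehat f|^q$. Hence
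\[
\int_\sn|\widehat f|^qW_{0,L^\nu}\,d\theta\ls\Theta(L^\nu)^q\int_\sn\big(1+|\widehat f|^q\big)\,d\theta\ls\eta^q .
\]

We are left with the region $X:=\{2L\le|x|\le L^\nu\}$. Put $\Lambda:=\log L$. For any admissible pair $(p_1,q)$, Lemma \ref{l-surf} with constant $h$ gives
\begin{equation}\label{crude}
\|v\,Tf\|_{L^q(X)}\ls\eta\,\Lambda^{1/q}\|f\|_{(p_1)} .
\end{equation}
The next two subsections remove the factor $\Lambda^{1/q}$.

\subsection{Proof of Proposition \ref{p-upper} in case (II)}
We first bound $w$ along rays. If $r\ge L$ and $|\theta-\theta'|\le L^{-1/2}$, then
\[
w(r,\theta)\ls w(r,\theta')+\big(r^{-\gamma}\omega(rL^{-1/2})\big)^q\le w(r,\theta')+\eta^qL^{-\gamma q/2}.
\]
Average in $\theta'$ and integrate in $r$. Since $\Lambda L^{-\gamma q/2}\ls1$, this gives
\begin{equation}\label{ray}
\rho:=\sup_\theta\int_{2L}^{L^\nu}w(r,\theta)\,\frac{dr}r\ls\eta^q .
\end{equation}

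Let $C_1$ be a large constant, and put
\[
J_j:=\big[C_12^{j^2}L,\,C_12^{(j+1)^2}L\big)\cap[2L,L^\nu],\qquad j\ge0 .
\]
By Lemma \ref{l-surf}, the radii $r\le C_1L$ contribute $O(\eta^q)$ to \eqref{weighted}. For the other radii, we use finitely many coordinate charts. So we may let $\theta$ range over $Q_0=[0,1]^{n-1}$, in a chart defined near $[-1,2]^{n-1}$.

Translate the dyadic grid by $t\in[0,1]^{n-1}$. Consider its cubes $\tau$ which meet $Q_0$ and have side $2^{-j}$ with $J_j\ne\emptyset$. Define
\[
c_\tau:=\int_{J_j}\inf_{\theta\in\tau}w(r,\theta)\,\frac{dr}r,\qquad
m_\tau:=\sup_{r\in J_j}\int_{\frac12\tau}|F(L/r,\theta)|^q\,d\theta .
\]
For $\theta\in\tau$ and $r\in J_j$, we have $r2^{-j}\ge L$, and therefore
\[
w(r,\theta)\ls\inf_\tau w(r,\cdot)+\eta^q2^{-j\gamma q}.
\]
For fixed $j$ and random $t$, a given point lies in some $\frac12\tau$ with probability $2^{1-n}$. Averaging over $t$ and using Lemma \ref{l-surf} for the error term, we obtain
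\begin{equation}\label{discrete}
\sum_j\int_{J_j}\int_{Q_0}w\,|F(L/r,\theta)|^q\,d\theta\,\frac{dr}r
\ls\sup_t\sum_\tau c_\tau m_\tau+\eta^q\sum_{j\ge0}(j+1)2^{-j\gamma q}.
\end{equation}

We claim that $\sum_{\tau\in\mathcal F}m_\tau\ls1$ for every disjoint family $\mathcal F$ of these cubes. For $\tau\in\mathcal F$ of side $2^{-j}$, choose any $r_\tau\in J_j$. Let $\phi_\tau\ge0$ be a standard bump function supported in the interior of $\tau$ and equal to one on $\frac12\tau$. Put
\[
h:=\sum_{\tau\in\mathcal F}\frac L{r_\tau}\,\phi_\tau .
\]
The supports are disjoint, so $\|h\|_{C^k}\le C(k)C_1^{-1}\sup_j2^{jk-j^2}$ for every $k$. If $C_1$ is large, Lemma \ref{l-surf} applies uniformly to all such $h$. As $h=L/r_\tau$ on $\frac12\tau$, the claim follows.

Finally, let $\sigma_\tau:=\sum_{\tau'\supsetneq\tau}c_{\tau'}$. By \eqref{ray}, the intervals $[\sigma_\tau,\sigma_\tau+c_\tau)$ lie in $[0,\rho]$. Those belonging to distinct nested cubes are disjoint. Thus each family $\mathcal F_s:=\{\tau:\sigma_\tau\le s<\sigma_\tau+c_\tau\}$ is disjoint, and
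\[
\sum_\tau c_\tau m_\tau=\int_0^\rho\sum_{\tau\in\mathcal F_s}m_\tau\,ds\ls\rho\ls\eta^q .
\]
Together with \eqref{discrete}, this proves \eqref{goal} in case (II). \qed

\subsection{Proof of Proposition \ref{p-upper} in case (III)}
We choose large constants $N_1$, $N_2$ and $L_0$, in this order.

\textbf{Step I. Reduction to separated clusters.} Fix an admissible pair $(p_1,q)$ with $p_1>p$. Consider the part of $f$ on the dyadic unit cubes $I$ with $\int_I|f|^p\le\Lambda^{-N_1}$. Its $(p_1)$-norm is at most $\Lambda^{-N_1(1/p-1/p_1)}\le\Lambda^{-1}$, so \eqref{crude} allows us to discard it. We may therefore assume that $f$ lives on at most $\Lambda^{N_1}$ unit cubes, each of mass greater than $\Lambda^{-N_1}$ for the measure $|f|^pdx$. In particular, $\|f\|_1\le\Lambda^{N_1}$.

Let $G\sim\Lambda^{N_2}$ be a power of two. Consider the integers $j\ge0$ with $\sqrt n\,G^j<(L/2)^{1/\nu}$. Their number is comparable to $\Lambda/\log\Lambda$. For each such $j$, select in every dyadic cube of side $G^{j+1}$ one dyadic subcube of side $G^j$ with maximal mass.

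If a unit cube is not in a selected cube, its ancestor of side $G^{j+1}$ has at least twice the mass of its ancestor of side $G^j$. For a unit cube carrying $f$, this can happen for at most $N_1\log_2\Lambda$ values of $j$. Hence, for some $j$, the mass outside the selected cubes is $O((\log\Lambda)^2/\Lambda)$. Since $p<q$, that part of $f$ has $L^p$ norm $O(\Lambda^{-1/q})$. We discard it by \eqref{crude} with $p_1=p$.

Put $d:=G^j$. Sort the cubes of side $Gd$ into $2^n$ classes by the parities of their coordinates, and treat each class separately. We may then assume that
\[
f=\sum_{k=1}^Ng_k(\cdot-y_k),\qquad N\le\Lambda^{N_1},\qquad
\sum_k\|g_k\|_1\le\Lambda^{N_1},\qquad\sum_k\|g_k\|_p^p\le1 .
\]
Here $|y_k|\le L$, each $g_k$ is supported in $\{|z|\le\sqrt n\,d\}$, and $|y_k-y_l|\ge Gd$ for $k\ne l$.

\textbf{Step II. Almost orthogonality.} Put $\rho_k(x):=|x-y_k|$ and
\[
c_k(x):=v(x)|x|^{n/q}\rho_k(x)^{-\kappa-\lambda}\,\widehat{g_k}\Big(\frac{x-y_k}{\rho_k(x)}\Big).
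\]
Apply \eqref{polar} and \eqref{far} to each $g_k$. Since $d^2\Lambda^{N_1}/L\le L^{-1/2}$, we get
\begin{equation}\label{clusters}
\int_X|v\,Tf|^q\,dx\ls\int_X\Big|\sum_kc_ke^{i\rho_k}\Big|^q\frac{dx}{|x|^n}+\eta^q .
\end{equation}

The set $X$ is covered by $O(\Lambda)$ dyadic shells $\{R\le|x|\le2R\}$ with $R\ge2L$. Cover each shell by a grid of cubes $Q$ of side $l_Q=G^{-1/2}R/d$. These cubes lie in $\{|x|\ge3L/2\}$. On each of them, $|c_k|\ls\eta\|g_k\|_1$. Also $v$ oscillates on $Q$ by $O(\eta(G^{-1/2}R)^\gamma)$, and $|\nabla\widehat{g_k}|\ls d\|g_k\|_1$. Hence
\begin{equation}\label{freeze}
\sum_k|c_k(x)-c_k(x')|\ls\eta\,\Lambda^{N_1}G^{-\min\{\gamma,1\}/2},\qquad x,x'\in Q .
\end{equation}

Call $Q$ \emph{bad} if, for some $x\in Q$ and $k\ne l$, the vector $x-y_k$ makes an angle at most $G^{-1/4}$ with the line through $y_k$ and $y_l$. The bad cubes occupy a proportion $O(N^2G^{-1/4})$ of each shell. So they contribute $O(\Lambda N^2G^{-1/4}(\eta\Lambda^{N_1})^q)$ to \eqref{clusters}. This is $O(\eta^q)$ if $N_2$ is large.

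Let $Q$ be any other cube, and let $\phi:=\rho_k-\rho_l$ with $k\ne l$. The law of sines and the mean value theorem give, on $Q$,
\[
|\nabla\phi|\gtrsim G^{-1/4}\frac{|y_k-y_l|}R,\qquad|\nabla^2\phi|\ls\frac{|y_k-y_l|}{R^2}.
\]
One integration by parts yields
\[
\Big|\frac1{|Q|}\int_Qe^{i\phi}\Big|
\ls\frac1{l_Q\inf_Q|\nabla\phi|}+\frac{\sup_Q|\nabla^2\phi|}{\inf_Q|\nabla\phi|^2}
\ls G^{-1/4}\le\frac1N .
\]
Thus $(t_k)\mapsto\sum_kt_ke^{i\rho_k}$ is bounded from $\ell^2$ to $L^2(Q,dx/|Q|)$. It is also bounded from $\ell^1$ to $L^\infty$. Since $p<2$ and $q\le p'$, interpolation gives
\[
\frac1{|Q|}\int_Q\Big|\sum_kt_ke^{i\rho_k}\Big|^q\ls\Big(\sum_k|t_k|^p\Big)^{q/p}.
\]

Take $t_k=c_k(x')$, average over $x'\in Q$, and sum over the cubes. For large $N_2$, the errors from \eqref{freeze} add up to $O(\eta^q)$. By Minkowski's inequality, the right side of \eqref{clusters} is therefore at most a constant times
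\[
\eta^q+\bigg(\sum_k\Big(\int_{|x|\ge3L/2}|c_k|^q\frac{dx}{|x|^n}\Big)^{p/q}\bigg)^{q/p}.
\]
Now use polar coordinates about $y_k$, and $|v|\le|\bb-\bb(y_k)|+\omega(L)$. The definition of $\Theta(L/2)$ and Lemma \ref{l-surf} give
\[
\int_{|x|\ge3L/2}|c_k|^q\frac{dx}{|x|^n}
\ls\int_\sn|\widehat{g_k}|^q\big(W_{y_k,L/2}+\eta^q\big)\,d\theta\ls\eta^q\|g_k\|_p^q .
\]
Since $\sum_k\|g_k\|_p^p\le1$, this proves \eqref{goal} in case (III). \qed

\section{Compactness of commutators}\label{s5}

Propositions \ref{p-lower} and \ref{p-upper} keep track of the scale, so they also decide compactness.

\begin{proof}[Proof of $(1)\Longrightarrow(2)$ in Theorem \ref{t-cpt}]
Theorem \ref{t-bdd} gives $\|b\|_*<\infty$. By compactness, the right side of \eqref{local} tends to zero as $|y|\to\infty$. Hence $\cO(b;y)\to0$, and $A$ is compact by Lemma \ref{l-rough}. Proposition \ref{p-cpt} shows that $\cS(A;L)\to0$ as $L\to\infty$. Dominated convergence in \eqref{holder} gives $H(L)\to0$. Then \eqref{theta} gives $\Theta(R)\to0$.
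\end{proof}

\begin{proof}[Proof of $(2)\Longrightarrow(1)$ in Theorem \ref{t-cpt}]
By Lemma \ref{l-rough}, it suffices to show that the bounded operator $A$ is compact. Proposition \ref{p-upper} gives $\cS(A;L)\to0$ as $L\to\infty$. For fixed $L$, \eqref{unit} shows that the oscillation of $\bb$ on $B(y,L)$ tends to zero as $|y|\to\infty$. Since $K$ is bounded, $\|\chi_{B(y,L)}A\chi_{B(y,L)}\|\to0$. Proposition \ref{p-cpt} now applies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{B} J.-G. Bak, Sharp estimates for the Bochner--Riesz operator of negative order in $\mathbb R^2$, Proc. Amer. Math. Soc. 125 (1997), 1977--1986.
\bibitem{BCH} R. Bu, J. Chen and G. Hu, Compactness for the commutator of Bochner--Riesz operator, Acta Math. Sci. Ser. B 37 (2017), 1373--1384.
\bibitem{CS} L. Carleson and P. Sj\"olin, Oscillatory integrals and a multiplier problem for the disc, Studia Math. 44 (1972), 287--299.
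\bibitem{CK} M. Christ and A. Kiselev, Maximal functions associated to filtrations, J. Funct. Anal. 179 (2001), 409--425.
\bibitem{CRW} R. Coifman, R. Rochberg and G. Weiss, Factorization theorems for Hardy spaces in several variables, Ann. of Math. 103 (1976), 611--635.
\bibitem{F} C. Fefferman, The multiplier problem for the ball, Ann. of Math. 94 (1971), 330--336.
\bibitem{GHWY} W. Guo, J. He, H. Wu and D. Yang, Boundedness and compactness of commutators associated with Lipschitz functions, arXiv:1801.06064.
\bibitem{Ho} L. H\"ormander, Oscillatory integrals and multipliers on $FL^p$, Ark. Mat. 11 (1973), 1--11.
\bibitem{HL} G. Hu and S. Lu, The commutator of the Bochner--Riesz operator, T\^ohoku Math. J. 48 (1996), 259--266.
\bibitem{Hy} T. Hyt\"onen, The $L^p$-to-$L^q$ boundedness of commutators with applications to the Jacobian operator, J. Math. Pures Appl. 156 (2021), 351--391.
\bibitem{J} S. Janson, Mean oscillation and commutators of singular integral operators, Ark. Mat. 16 (1978), 263--270.
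\bibitem{KL} Y. Kwon and S. Lee, Sharp resolvent estimates outside of the uniform boundedness range, Comm. Math. Phys. 374 (2020), 1417--1467.
\bibitem{LOR} A. Lerner, S. Ombrosi and I. Rivera-R\'ios, Commutators of singular integrals revisited, Bull. Lond. Math. Soc. 51 (2019), 107--119.
\bibitem{L} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 1, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 109--145.
\bibitem{LY} S. Lu and D. Yan, Bochner--Riesz Means on Euclidean Spaces, World Scientific, 2013.
\bibitem{M} N. Meyers, Mean oscillation over cubes and H\"older continuity, Proc. Amer. Math. Soc. 15 (1964), 717--721.
\bibitem{So} C. Sogge, Fourier Integrals in Classical Analysis, Cambridge Univ. Press, 1993.
\bibitem{St} E. M. Stein, Oscillatory integrals in Fourier analysis, in: Beijing Lectures in Harmonic Analysis, Princeton Univ. Press, 1986, 307--355.
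\bibitem{U} A. Uchiyama, On the compactness of operators of Hankel type, T\^ohoku Math. J. 30 (1978), 163--171.
\bibitem{W} G. N. Watson, A Treatise on the Theory of Bessel Functions, 2nd ed., Cambridge Univ. Press, 1944.
\bibitem{ZS} S. Zhang and L. Shu, Weighted Lipschitz estimate for commutator of Bochner--Riesz operators on weighted Morrey spaces, Anal. Theory Appl. 30 (2014), 151--163.
\end{thebibliography}
\end{document}
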